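# Global Testing Against Sparse Alternatives under Critical Lattice Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a sparse positive external field from one sample of the nearest-neighbour Ising model on a box of $n$ sites in $\mathbb Z^d$. Away from criticality, the threshold for the total signal is $n^{1/2}$; we extend this to low temperatures with free boundary conditions. At criticality, we show that the threshold is smaller by a power of $n$ in every dimension $d\ge2$. For $d\ge5$ we determine it up to constants, for every sparsity and signal strength. For signals away from the boundary, the exponent suggested by the fluctuations of the magnetization is correct when $d\ge4$ and wrong when $d=2$. The proofs use a localized test and a minimax lower bound that hold for general Ising models.

## 1. Introduction

Dependence among observations can make a sparse signal easier to find. Mukherjee, Mukherjee and Yuan (2018), henceforth MMY, discovered this effect at the phase transition of the Curie–Weiss model. We ask whether it survives when the interactions have short range, and how large it then is.

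Let $X\in\{\pm1\}^n$ have law
$$\mathbb P_\mu(X=x)=\frac1{Z(\mu)}\exp\Big(\frac12x^\top Qx+\mu^\top x\Big),\tag{1}$$
where $Q$ is known, symmetric and zero on the diagonal. Write $\|Q\|=\max_i\sum_j|Q_{ij}|$. For $V\subset[n]$, let $\Xi_V(s,B)$ consist of the vectors $\mu$ with exactly $s$ nonzero coordinates, all in $V$ and all at least $B>0$. Put $\Xi=\Xi_{[n]}$. Unless another $V$ is specified, we test
$$H_0:\mu=0\quad\text{against}\quad H_1:\mu\in\Xi(s,B).$$
The risk of a test $T$ is $\mathbb P_0(T=1)+\sup_{\mu}\mathbb P_\mu(T=0)$, with the supremum over the alternative. A sequence of tests is *asymptotically powerful* if its risk tends to zero.

MMY showed that $s\tanh B\gg n^{1/2}$ suffices for detection whenever $\|Q\|=O(1)$. They proved this rate optimal for the cycle, for non-critical Curie–Weiss models, and for nearly regular high-degree graphs at high temperature. For the critical Curie–Weiss model they found the threshold $n^{1/4}$.

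Mukherjee and Ray (2022) obtained the threshold $n^{1/2}$ for ferromagnets of bounded susceptibility. Their results cover lattices at high temperature, and at low temperature with plus boundary conditions. They left the free boundary case open, treated the critical lattice only heuristically, and asked whether criticality helps in general. Deb et al. (2024) and Bhattacharya et al. (2021) study structured supports, and their results at criticality concern mean-field graphs. We know of no earlier improvement on $n^{1/2}$ for the present problem on a critical lattice.

Our results are as follows.

- In every dimension $d\ge2$, criticality lowers the threshold by a power of $n$. For $s/n$ bounded away from one, no other temperature lowers it.
- For $d\ge5$, the critical threshold is exactly of order $\min\{n^{1/2-1/(2d)},\,n^{1-1/d}s^{-1/2}\}$.
- For signals in the interior of the box, the critical exponent is $1/2-1/d$ when $d\ge4$. When $d=2$, it is strictly larger than the value $1/16$ suggested by scaling.
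- For any $Q$ with $\|Q\|=O(1)$, a sparse signal is at least as hard to detect as a uniform field of comparable total strength. This removes the sign, Frobenius norm and regularity assumptions from Theorem 6 of MMY.

Section 2 presents the lattice results and Section 3 the general ones. Section 4 discusses what remains open. The main proofs are in Section 5, and those of four auxiliary lemmas are in the Appendix.

## 2. Sparse Testing under Lattice Ising Models

Fix $d\ge2$. Let the sites be $\Lambda=\{1,\dots,L\}^d$, so that $n=L^d$, and let
$$Q_{ij}=\beta\,\mathbf 1\{\|i-j\|_1=1\}.$$
This is the model with free boundary conditions. The parameter $\beta\ge0$ is fixed, and $\beta_c$ is its critical value on $\mathbb Z^d$. Distances are in the supremum norm $|\cdot|$, and $M_V=\sum_{i\in V}X_i$.

### 2.1. High and low temperature states

**Theorem 1.** *Let $\beta\ne\beta_c$. If $\beta>\beta_c$, assume $\limsup s/n<1$. An asymptotically powerful test exists if and only if $s\tanh B\gg n^{1/2}$.*

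Sufficiency is Theorem 4 of MMY, and necessity for $\beta<\beta_c$ is due to Mukherjee and Ray (2022). The new part is necessity for $\beta>\beta_c$.

### 2.2. Critical state

**Theorem 2.** *Let $\beta=\beta_c$. For every $d\ge2$ there is $\delta>0$ such that an asymptotically powerful test exists whenever $s\tanh B\ge n^{1/2-\delta}$.*

No assumption on critical exponents is needed, even for $d=3$. The mechanism differs from the Curie–Weiss one. A signal of this size raises the mean of the block magnetization by at least a fixed fraction of a standard deviation, at a positive proportion of the scales around most signal sites. Adding these shifts confines a fixed share of the support to a polynomially small fraction of the box. The conditional mean centered test is then applied there.

In high dimensions we obtain the exact rate.

**Theorem 3.** *Let $\beta=\beta_c$ and $d\ge5$. For arbitrary sequences $1\le s\le n$ and $B>0$, an asymptotically powerful test exists if and only if*
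$$s\tanh B\gg\min\Big\{n^{\frac12-\frac1{2d}},\ \frac{n^{1-1/d}}{\sqrt s}\Big\}.$$

Thus the threshold depends on the sparsity. The hardest signals occupy the thinnest boundary layer that can hold $s$ sites.

### 2.3. Signals away from the boundary

To separate this boundary effect from the bulk, let $\Lambda^\circ$ be the set of sites at distance at least $L/4$ from $\Lambda^c$. The critical Curie–Weiss threshold equals $n$ divided by the null standard deviation of the magnetization. Applied to $M_{\Lambda^\circ}$, this rule predicts $n^{1/2-1/d+o(1)}$ for $d\ge4$ and $n^{1/16}$ for $d=2$.

**Theorem 4.** *Let $\beta=\beta_c$, and take the alternative to be $\Xi_{\Lambda^\circ}(s,B)$.*

*(a) Let $d\ge4$. No test is asymptotically powerful if $s\tanh B=O(n^{1/2-1/d})$. An asymptotically powerful test exists if $s\tanh B\ge n^{1/2-1/d+\delta}$ for some fixed $\delta>0$.*

*(b) Let $d=2$ and $s\le n^{1-\alpha}$ for a fixed $\alpha>0$. There is $\delta=\delta(\alpha)>0$ such that no test is asymptotically powerful if $s\tanh B\le n^{1/16+\delta}$.*

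The prediction fails in the plane because the influence of a square on distant spins is bounded, however much signal the square contains. A signal on a random Cantor set exploits this at every scale.

## 3. Sparse Testing under General Ising Models

### 3.1. Localized conditional mean centered tests

Let $m_i(X)=\sum_jQ_{ij}X_j$. The statistic of MMY sums $X_i-\tanh m_i(X)$ over all sites. We sum over a set selected from the data, and use the coding scheme of Besag (1974) to separate selection from testing.

Suppose $[n]$ is partitioned into a bounded number of classes, with $Q_{ij}=0$ whenever $i$ and $j$ are in the same class. On the lattice, take the even and the odd sites. Attach to each site $i$ an event $E_i$ determined by the spins outside its class. For a class $I$, set $\hat I=\{i\in I:E_i\text{ occurs}\}$.

**Theorem 5.** *Assume $\|Q\|=O(1)$, $\sum_i\mathbb P_0(E_i)\le a_n$ and $s\tanh B\gg\sqrt{a_n}>0$. Choose $\omega_n\to\infty$ with $\omega_n\sqrt{a_n}=o(s\tanh B)$. Reject if some class satisfies*
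$$|\hat I|>\omega_na_n\quad\text{or}\quad\sum_{i\in\hat I}\big(X_i-\tanh m_i(X)\big)\ge\omega_n\sqrt{a_n}.$$
*The type I error tends to zero. For any fixed $c>0$ and any $\eta_n\to0$, the type II error tends to zero uniformly over those $\mu\in\Xi(s,B)$ for which at least $cs$ sites of the support satisfy $\mathbb P_\mu(E_i)\ge1-\eta_n$.*

To construct the events $E_i$, we need a lower bound on the response to an irregular field. Let $\Sigma$ be the covariance matrix of $X$ under $\mathbb P_0$. Let $U(x,i,j,k)$ be the joint cumulant of $X_x,X_i,X_j,X_k$ under $\mathbb P_0$. Inequalities between vectors or matrices are entrywise.

**Theorem 6.** *Let $Q\ge0$ and $a,v\ge0$. Put*
$$b_1=a^\top\Sigma v,\qquad b_3=\frac16\sum_{x,i,j,k}a_xv_iv_jv_k\,|U(x,i,j,k)|.$$
*If $b_1>0$, then $\mathbb E_v(a^\top X)\ge b_1^2/(b_1+b_3)$.*

This is a Padé bound. The underlying consequences of the Lee–Yang theorem are classical; see Baker (1968) and Newman (1975).

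### 3.2. Optimality

**Theorem 7.** *Let $\|Q\|\le K$, with entries of either sign, and let $|V|=N\ge s$. There are $C,c>0$ depending only on $K$ such that, with $h=Cs\tanh(B)/N$, every test against $\Xi_V(s,B)$ has risk at least*
$$1-\mathrm{TV}(\mathbb P_0,\mathbb P_{h\mathbf 1_V})-2e^{-cN}.$$

**Corollary 1.** *No test against $\Xi_V(s,B)$ is asymptotically powerful in either of the following cases.*

*(a) $Q\ge0$, $\|Q\|=O(1)$, $s\le|V|\to\infty$, and $s\tanh B=O\big(|V|/\sqrt{\mathrm{Var}_0M_V}\big)$.*

*(b) $\limsup\|Q\|<1$, $V=[n]$, and $s\tanh B=O(n^{1/2})$.*

Part (a) contains the converse statements in Theorems 1 and 3 of MMY, and the bounded-susceptibility lower bound of Mukherjee and Ray (2022). Part (b) is Theorem 6 of MMY with three of its four conditions on $Q$ removed.

## 4. Discussions

Theorems 1 and 2 show that the benefit of criticality is not confined to mean-field models. Theorems 3 and 4 show that its size cannot in general be read from the variance of the total magnetization.

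We do not determine the critical threshold for unrestricted supports when $d=2,3,4$, or for interior supports when $d=2,3$. The constants $\delta$ in Theorems 2 and 4(b) are not optimized. Theorem 1 leaves out the low temperature case with $s/n\to1$. Our tests use the value of $\beta$, and those in Theorem 3 are tuned with $s$ and $B$.

## 5. Proof of Main Results

Write $t=\tanh B$, $S=\mathrm{supp}(\mu)$ and $F(\mu)=\log\mathbb E_0e^{\mu^\top X}$. Positive constants $c,C$ may change from line to line. For $Q\ge0$ and $\mu\ge0$ we use the following standard facts.

- **Griffiths inequalities** (see Friedli and Velenik, 2017). Expectations of products of spins are nonnegative and nondecreasing in $Q$ and $\mu$. Any two such products are nonnegatively correlated.
- **GHS inequality** (Griffiths, Hurst and Sherman, 1970). The covariance $\mathrm{Cov}_\mu(X_i,X_j)$ is nonincreasing in $\mu$. Hence, for $a\ge0$ and $u>0$,
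$$\mathrm{Var}_\mu(a^\top X)\le a^\top\Sigma a,\qquad F(a)\le\tfrac12a^\top\Sigma a,\qquad\mathbb P_0(a^\top X\ge u)\le e^{-u^2/(2a^\top\Sigma a)}.\tag2$$
- **Four-point bounds** (Aizenman, 1982). We have $U\le0$ and
$$|U(x,i,j,k)|\le2\Sigma_{xi}\Sigma_{jk},\qquad|U(x,i,j,k)|\le2\sum_u\Sigma_{xu}\Sigma_{iu}\Sigma_{ju}\Sigma_{ku}.\tag3$$
By symmetry, the first bound holds for each of the three pairings.

We prove the general results first.

### 5.1. Proof of Theorem 5

Given the spins outside a class $I$, the set $\hat I$ is fixed and the spins in $I$ are independent, with means $\tanh(m_i(X)+\mu_i)$. On $\{|\hat I|\le\omega_na_n\}$, the statistic has conditional variance at most $\omega_na_n$. Under the null it is conditionally centered. The Markov and Chebyshev inequalities therefore bound the type I error by $2/\omega_n$ per class.

For $y\ge0$,
$$\tanh(x+y)-\tanh x\ge(1-|\tanh x|)\tanh y.$$
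So under $\mu$ the conditional mean of the statistic is at least $(1-\tanh\|Q\|)\,t\,|\hat I\cap S|$. Some class contains at least $c's$ of the specified sites. By Markov's inequality, half of them belong to $\hat I$ with probability at least $1-2\eta_n$. The conditional mean then exceeds $2\omega_n\sqrt{a_n}$ for large $n$. Hence the type II error is at most $2\eta_n+1/\omega_n$. ∎

### 5.2. Proof of Theorem 6

By continuity, assume every $v_i>0$. The theorem of Lee and Yang (1952) states that a ferromagnetic partition function is nonzero when all fields have positive real part.

Fix a site $x$ and $z$ with $\operatorname{Re}z>0$. Write $Z(zv)=Z_++Z_-$ according to the value of $X_x$. The theorem gives $Z_+\ne0$, and $Z_+e^y+Z_-e^{-y}\ne0$ whenever $\operatorname{Re}y\ge0$. Thus $|Z_-|<|Z_+|$, and $(Z_+-Z_-)/(Z_++Z_-)$ has positive real part.

It follows that $f(z)=\mathbb E_{zv}(a^\top X)$ maps the right half-plane into itself. It is also odd, real on the real axis and analytic at zero. The Nevanlinna representation of $\zeta\mapsto\mathrm if(-\mathrm i\zeta)$ gives
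$$f(z)=\int\frac{z}{1+uz^2}\,\nu(du)$$
for a finite positive measure $\nu$ with compact support in $[0,\infty)$. Since $f(z)=b_1z-b_3z^3+O(z^5)$, the measure has mass $b_1$ and first moment $b_3$. By Cauchy–Schwarz, $b_1^2\le f(1)(b_1+b_3)$. ∎

### 5.3. Proof of Theorem 7 and Corollary 1

We use the prior of MMY, which gives weight proportional to $Z(B\mathbf 1_S)$ to each $s$-subset $S$ of $V$. Let $\mathbb P_\pi$ be the resulting mixture. Put $A=\{i\in V:X_i=1\}$ and $k=|A|$. The likelihood ratio is proportional to
$$\mathcal L(k)=\sum_Se^{2B|S\cap A|},$$
which is nondecreasing in $k$. By the Neyman–Pearson lemma, there is $\kappa$ such that every test has risk at least $\mathbb P_0(k>\kappa)+\mathbb P_\pi(k\le\kappa)$.

Let $q=(1+e^{2K})^{-1}$ and $k_0=qN/2$. Suppose first that $B\le1$ or $s\le qN/4$. Fix $A$ with $k_0\le k<N$, and let $\tilde P$ give $S$ probability proportional to $e^{2B|S\cap A|}$. For $i\in A$ and $j\in V\setminus A$, write $p_1=\tilde P(i\in S)$ and $p_0=\tilde P(j\in S)$. Then
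$$\frac{\mathcal L(k+1)}{\mathcal L(k)}=1+(e^{2B}-1)p_0,\qquad p_1-p_0=(e^{2B}-1)\tilde P(j\in S,\ i\notin S).$$
The second identity follows by exchanging $i$ and $j$. Also $kp_1+(N-k)p_0=s$, so $p_0\le s/N$ and $p_1\le s/k$.

If $B\le1$, then $(e^{2B}-1)p_0\le9st/N$. If $B>1$, then $k\ge2s$, and exchangeability within $A$ gives $\tilde P(j\in S,i\notin S)\ge p_0/2$. In that case $(e^{2B}-1)p_0\le2s/k\le6st/(qN)$.

For a suitable $C$, therefore, $\mathcal L(k)e^{-2hk}$ is nonincreasing on $k\ge k_0$. Consequently
$$\mathbb P_\pi(k>\kappa)\le\mathbb P_\pi(k>\kappa\mid k\ge k_0)\le\mathbb P_{h\mathbf 1_V}(k>\kappa\mid k\ge k_0)\le\mathbb P_{h\mathbf 1_V}(k>\kappa)+\mathbb P_{h\mathbf 1_V}(k<k_0).$$
Under $\mathbb P_{h\mathbf 1_V}$, the count $k$ dominates a $\mathrm{Bin}(N,q)$ variable. The last term is thus at most $e^{-qN/8}$, which proves the bound.

If $B>1$ and $s>qN/4$, enlarge $C$ so that $k$ dominates $\mathrm{Bin}(N,1-q/4)$ under $\mathbb P_{h\mathbf 1_V}$. Under $\mathbb P_0$ it is dominated by $\mathrm{Bin}(N,1-q)$. The total variation distance is then at least $1-2e^{-cN}$, and the claim is trivial.

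For the corollary, recall that $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$, with the divergence taken in either direction. Here $\mathrm{KL}(\mathbb P_0\|\mathbb P_{h\mathbf 1_V})=F(h\mathbf 1_V)$. In case (a) this is bounded by (2). In case (b), the covariance estimate of Föllmer (1982) gives $\mathrm{Var}_\mu M_V\le n/(1-\|Q\|)$ for every $\mu$. Hence $F(h\mathbf 1)=O(nh^2)=O(1)$. ∎

### 5.4. Proof of Theorem 1

Only necessity is needed, so assume $st=O(n^{1/2})$ along a subsequence. For $\beta<\beta_c$ we have $\mathrm{Var}_0M_\Lambda=O(n)$ (Aizenman, Barsky and Fernández, 1987), and Corollary 1 applies.

Let $\beta>\beta_c$. Write $\phi^0,\phi^1,\phi$ for the free, wired and infinite-volume random-cluster measures, and let $m^*=\phi(0\leftrightarrow\infty)>0$. The plus state has finite susceptibility $\chi^+$, and the following quantities decay faster than any power of $r$:

1. the difference between the wired and free probabilities of a central edge in a box of side $r$;
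2. the $\phi$-probability that the origin lies in a finite cluster of diameter at least $r$;
3. the $\phi$-probability that a box of side $2r$ has no cluster touching all faces and containing all its open paths of diameter at least $r$.

For $d\ge3$, see Duminil-Copin, Goswami and Raoufi (2020, Sections 1 and 3.1), who build on Pisztora (1996) and Bodineau (2005). For $d=2$ these facts follow from duality and subcritical exponential decay.

Choose $\eta>0$ so that $V=\{x:\mathrm{dist}(x,\Lambda^c)\ge\eta L\}$ has at least $s$ sites. Define $\Lambda'$ in the same way with $\eta/2$. By item 1 and monotone coupling, the restrictions of $\phi_\Lambda^0,\phi,\phi_\Lambda^1$ to $\Lambda'$ are within $o(1/n)$ in total variation.

By item 2, the mean spin at $x\in V$ under plus boundary conditions is at most $m^*+o(1/n)$. The Griffiths and GHS inequalities then give
$$\mathbb E_{h\mathbf 1_V}X_x\le m^*+h\chi^++o(1/n).$$

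Apply item 3 to overlapping boxes whose side is a small multiple of $\eta L$. With probability $1-o(1/n)$, any two sites of $V$ connected to infinity are connected within $\Lambda'$. The FKG inequality now gives $\Sigma_{xy}\ge(m^*)^2-o(1/n)$ for $x,y\in V$.

Since $u\mapsto\cosh(h\sqrt u)$ is convex,
$$F(h\mathbf 1_V)=\log\mathbb E_0\cosh(hM_V)\ge h\sqrt{\mathbb E_0M_V^2}-\log2.$$
For the value $h=O(n^{-1/2})$ in Theorem 7, we obtain
$$\mathrm{KL}(\mathbb P_{h\mathbf 1_V}\|\mathbb P_0)=h\,\mathbb E_{h\mathbf 1_V}M_V-F(h\mathbf 1_V)\le nh^2\chi^++\log2+o(1)=O(1).$$
Theorem 7 completes the proof. ∎

### 5.5. Saturated cubes at criticality

From now on $\beta=\beta_c$. Let $G$ be the two-point function on $\mathbb Z^d$, so that $\Sigma_{xy}\le G(x-y)$. Define
$$\chi(r)=\sum_{|x|\le r}G(x),\qquad g(r)=\frac{\chi(r)}{r^d},\qquad\sigma(r)^2=r^d\chi(r).$$
For $1\le r\le R$, the following estimates are known:
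$$G(x)\le Cg(r)\ \text{ if }|x|\ge r,\qquad g(R)\le C(r/R)^{a}g(r),\qquad\chi(r)\ge cr.\tag4$$
The first follows from Messager and Miracle-Solé (1977), and implies $\chi(2r)\le C\chi(r)$. For $d\ge3$, the second holds with $a=d-2$ by the sliding-scale infrared bound of Aizenman and Duminil-Copin (2021). For $d=2$ it holds with $a=1/4$, since $g(r)\asymp r^{-1/4}$ (Wu, 1966). The third is due to Simon (1980). Duminil-Copin and Panis (2025) further give
$$\chi(r)\ge cr^2\quad(d\ge5),\qquad\chi(r)\ge\frac{cr^2}{\log(2r)}\quad(d=4).\tag5$$

**Lemma 1.** *There is $K_0$ such that every cube $D$ of side $\rho$ at distance at least $K_0\rho$ from $\Lambda^c$ satisfies $\sum_{x\in D}\Sigma_{xy}\ge c\chi(\rho)$ for all $y\in D$.*

Call such cubes *admissible*. For $r$ a power of two, let $D_r(i)$ be the dyadic cube of side $r$ containing $i$. All scales $r,\rho,R$ below are powers of two. Set
$$V_r=\{i\in\Lambda:D_r(i)\text{ is not admissible}\}.$$
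This set lies within distance $(K_0+1)r$ of $\Lambda^c$. Hence $|V_r|\le C_0L^{d-1}r$ for a constant $C_0\ge1$.

Fix $\varepsilon\in(0,1/8]$; constants may depend on it. Put
$$\psi(r)=r^\varepsilon\sqrt{g(1)/g(r)}.$$
Then $\psi(1)=1$, and $\psi(r)\le C\psi(R)$ for $r\le R$. We write $v(D)=\sum_{i\in D}v_i$.

**Lemma 2.** *Let $D$ be an admissible dyadic cube of side $\rho$. Let $v\ge0$ be supported in $D$, with $v(D')\le A\rho^{-\varepsilon}\psi(r)$ for every dyadic $D'\subset D$ of side $r$. Then*
$$\mathbb E_vM_D\ge c\,v(D)\chi(\rho),$$
*with $c$ independent of $A$, in each of these cases:*

*(i) $A=1$;*

*(ii) $d\ge5$ and $A=\rho^\varepsilon$;*

*(iii) $d\ge4$, $A\ge1$ is a fixed constant, and $\rho\ge\rho_0(A,\varepsilon)\ge A^{1/\varepsilon}$.*

We reduce an arbitrary field to this form by the construction in Frostman's lemma. Let $0\le w_i\le\min(\mu_i,1)$. For a single site $D$, put $w^D=w\mathbf 1_D$. For a larger dyadic cube $D$ of side $\rho$, add the fields $w^{D'}$ of its $2^d$ children. If the sum has mass at least $\psi(\rho)$, call $D$ *saturated* and rescale the sum to mass $\psi(\rho)$. Otherwise leave it unchanged. Denote the result by $w^D$.

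By construction, $w^D\le w$, and $w^D(D')\le\psi(r)$ for all dyadic $D'\subset D$ of side $r$. Each rescaling factor is at least $\psi(\rho)/(2^d\psi(\rho/2))\ge c_0$, for a constant $c_0\in(0,1)$. If $J(i)$ counts the saturated subcubes of $D$ containing $i$, then
$$\sum_{i\in D}c_0^{J(i)}w_i\le w^D(D)\le\psi(\rho).\tag6$$

Let $M_D'$ be the sum of the spins of one parity in $D$. If $D$ is admissible and saturated, then in each case of Lemma 2,
$$\mathbb E_\mu M_D'\ge c_1A\,\sigma(\rho).\tag7$$
Indeed, Lemma 2 with $v=A\rho^{-\varepsilon}w^D\le\mu$ gives this bound for $M_D$. To pass to $M_D'$, partition $D$ into adjacent pairs $x,x'$ and use the Griffiths bound $\mathbb E_\mu X_{x'}\ge\tanh(\beta)\,\mathbb E_\mu X_x$.

Finally, for $i\notin V_R$ define
$$Y_i=\sum_{2\le r\le R}\frac{M'_{D_r(i)}}{\sigma(r)},$$
using the parity opposite to that of $i$. For $r\le r'$, the null covariance of the corresponding two terms is at most
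$$\frac{r^d\chi(r')}{\sigma(r)\sigma(r')}=\sqrt{\frac{g(r')}{g(r)}}\le C(r/r')^{a/2}.$$
Thus, by (2), for every $\mu\ge0$ and $u>0$,
$$\mathrm{Var}_\mu Y_i\le C\log L,\qquad\mathbb P_0(Y_i\ge u\log L)\le L^{-cu^2}.\tag8$$

### 5.6. Proof of Theorem 2

Take $\varepsilon=1/8$ and $R\asymp L^{1-1/(8d)}$. Put $w=t\mathbf 1_S$, and suppose $st\ge L^{d/2-1/8}$. Sum (6) over the admissible cubes of side $R$. Since $g(R)\ge cR^{1-d}$,
$$t\sum_{i\in S\setminus V_R}c_0^{J(i)}\le(L/R)^d\psi(R)\le CL^{d/2-1/4}.$$
So only $o(s)$ of these sites have $c_0^{J(i)}\ge L^{-1/16}$. Each of the others lies in at least $c\log L$ saturated cubes. By (7) with $A=1$, each such site satisfies $\mathbb E_\mu Y_i\ge2u\log L$, for a constant $u>0$.

Let $E_i=\{Y_i\ge u\log L\}$ for $i\notin V_R$, and let $E_i$ be the sure event for $i\in V_R$. By (8), all but $o(s)$ sites of $S$ have $\mathbb P_\mu(E_i)\ge1-C/\log L$. Moreover,
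$$\sum_i\mathbb P_0(E_i)\le CnL^{-1/(8d)}+nL^{-cu^2}.$$
Theorem 5 applies when $st\ge n^{1/2-\delta}$ and $\delta$ is small enough. ∎

### 5.7. Proof of Theorem 3

The additional ingredient is a variance bound near the boundary.

**Lemma 3.** *Let $d\ge5$. If all sites of $V\subset\Lambda$ lie within distance $\ell\ge1$ of $\Lambda^c$, then $\mathrm{Var}_0M_V\le CL^{d-1}\ell^3$.*

Put $\ell=\lceil s/L^{d-1}\rceil$ and $\tau=L^{(d-1)/2}\ell^{-1/2}$. Then $\tau$ has the order of the stated threshold.

**Lower bound.** The slab $V=\{x\in\Lambda:x_1\le\ell\}$ has $L^{d-1}\ell\ge s$ sites. By Lemma 3, $|V|/\sqrt{\mathrm{Var}_0M_V}\ge c\tau$. Corollary 1(a) rules out a powerful test along any subsequence with $st=O(\tau)$.

**Upper bound.** Write $st=\omega\tau$, where $\omega\to\infty$. Decreasing $B$ enlarges the alternative, so we may assume $\omega\le\log n$. Then $t\ell\le1$ for large $n$. This is clear if $\ell=1$, and otherwise follows from $s\ge\ell L^{d-1}/2$.

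Take $\varepsilon=1/8$. Let $\rho_*$ be the largest power of two not exceeding $\max\{\omega^{1/2},\ell/(4C_0)\}$. There are two possibilities.

- If $\ell/(4C_0)\ge\omega^{1/2}$, then $|V_{\rho_*}|\le s/2$. Let $E_i$ be the empty event for $i\in V_{\rho_*}$.
- Otherwise $|V_{\rho_*}|\le C\omega\tau^2$. Let $E_i$ be the sure event for $i\in V_{\rho_*}$.

The remaining sites are partitioned into the layers $W_\rho=V_{2\rho}\setminus V_\rho$, for $\rho\ge\rho_*$. Each $W_\rho$ is a disjoint union of admissible cubes of side $\rho$. Carry out the construction of Section 5.5 in each of these cubes, with
$$w_i=t\Big(\frac{\ell}{8C_0\rho}\Big)^{1/8}\mathbf 1\{i\in S\},\qquad i\in W_\rho.$$
We have $w_i\le t$ and $w_i\le\rho^{-1/8}$. Since $\psi\ge c$, a saturated cube in $W_\rho$ has side at least $c_2\rho^{1/(8d)}$.

For $i\in W_\rho$, let $E_i$ be the event that
$$M'_{D_r(i)}\ge\tfrac12c_1r^\varepsilon\sigma(r)\quad\text{for some }r\in[c_2\rho^{1/(8d)},\rho],$$
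again using the parity opposite to that of $i$. By (2), $\mathbb P_0(E_i)\le C\rho^{-2}$. Therefore
$$\sum_i\mathbb P_0(E_i)\le C\omega\tau^2+CL^{d-1}/\rho_*\le C\omega\tau^2=o\big((st)^2\big).$$
If $i$ lies in a saturated cube, then (7) in case (ii) and Chebyshev's inequality give $\mathbb P_\mu(E_i)\to1$. The convergence is uniform because $\rho_*\to\infty$.

Let $S_0$ consist of the sites of $S\setminus V_{\rho_*}$ that lie in no saturated cube. If $|S_0|\le s/4$, then under either possibility above, at least $s/4$ sites of $S$ have $\mathbb P_\mu(E_i)\to1$. The test of Theorem 5 detects all such $\mu$.

For the remaining $\mu$, use
$$T=\sum_{\rho\ge\rho_*}(\rho/\ell)^{1/8}\rho^{-2}M_{W_\rho}.$$
By Lemma 3 and (2), its standard deviation under any $\mu\ge0$ is at most
$$CL^{(d-1)/2}\sum_{\rho\ge\rho_*}(\rho/\ell)^{1/8}\rho^{-1/2}\le C\tau.$$
Let $D$ be one of the cubes of side $\rho$ forming $W_\rho$. Then $w^D=w$ on $S_0\cap D$. Lemma 2(ii) and (5) give
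$$\mathbb E_\mu M_D\ge c\,t(\ell/\rho)^{1/8}\rho^2\,|S_0\cap D|.$$
Thus $\mathbb E_\mu T\ge ct|S_0|\ge c\omega\tau/4$ when $|S_0|>s/4$, whereas $\mathbb E_0T=0$. Rejecting when $T\ge\sqrt\omega\,\tau$, or when the test of Theorem 5 rejects, is asymptotically powerful. ∎

### 5.8. Proof of Theorem 4

**Part (a).** By (4), $\mathrm{Var}_0M_{\Lambda^\circ}\le CnL^2$. The lower bound follows from Corollary 1(a).

For the upper bound, choose $\varepsilon$ so small that $st\ge L^{(d-2)/2+3\varepsilon}$. Cover $\Lambda^\circ$ by a bounded number of admissible dyadic cubes of side $R\asymp L$, and take $w=t\mathbf 1_S$. By (5),
$$\psi(R)\le CL^{(d-2)/2+\varepsilon}\sqrt{\log L}.$$
By (6), some $i\in S$ has $c_0^{J(i)}\le L^{-\varepsilon}$, and so $J(i)\ge c\log L$. At least half of these saturated cubes have side at least $2^{J(i)/2}$, which tends to infinity. For any fixed $A$, case (iii) of (7) then gives $\mathbb E_\mu Y_i\ge cA\log L$ for large $L$.

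Choose $u$ so that the probability in (8) is at most $L^{-2d}$. Then choose $A$ with $cA\ge2u$. By (8), the test that rejects when $\max_{i\in\Lambda^\circ}Y_i\ge u\log L$ is asymptotically powerful.

**Part (b).** Along indices with $st\le L^{1/8}$, Corollary 1(a) applies. So assume $st>L^{1/8}$. Define
$$\Phi(\mu,\mu')=F(\mu+\mu')-F(\mu)-F(\mu').$$
For any prior, the null second moment of the likelihood ratio is $\mathbb Ee^{\Phi(\mu,\mu')}$, with $\mu,\mu'$ independent draws. It suffices to bound this quantity.

For $\mu,\mu'\ge0$, the derivative $\partial\Phi/\partial\mu_i=\mathbb E_{\mu+\mu'}X_i-\mathbb E_\mu X_i$ is nonnegative and nonincreasing in $\mu$. Hence $\Phi$ is nondecreasing and subadditive in each argument. Also $\Phi\le\mu^\top\Sigma\mu'$, by GHS.

**Lemma 4.** *Let $d=2$. Let $D,D'$ be squares of side $r$ whose centres are at distance $ur$, where $u\ge10$. Suppose both squares are at distance at least $ur$ from $\Lambda^c$. Then $e^{\Phi(\mu,\mu')}\le1+Cu^{-1/4}$ for all $\mu,\mu'\ge0$ supported in $D,D'$ respectively.*

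We use a hierarchical prior; compare the tree-indexed alternatives of Arias-Castro et al. (2008). Fix a large integer $k$, and put $q=\lfloor k^7/40\rfloor$ and $K=20qk$. Since $K\le k^8/2$, we have $k=K^{1/8+\delta_0}$ with $\delta_0>0$.

Put $r_0=\lfloor t^{-8/15}\rfloor$ and $r_j=r_0K^j$; these sides need not be powers of two. Our assumptions give $L/r_0\ge n^{8\alpha/15}$. Let $j_*$ be maximal with $r_{j_*}\le L/8$, and start from a central square of side $r_{j_*}$.

Divide each retained square of side $r_j$ into $K^2$ equal squares. Number those in the bottom row from $0$ to $K-1$. For each $a\in\{0,\dots,k-1\}$, retain square number $20qa+10b_a$, where the $b_a$ are independent and uniform on $\{0,\dots,q-1\}$. Continue down to side $r_0$. The union $\mathcal C$ of the final squares satisfies
$$|\mathcal C|=r_0^2k^{j_*}\ge c\,t^{-1}L^{1/8}(L/r_0)^{\delta_0}.$$
If $\delta<8\alpha\delta_0/15$, this exceeds $s$ for large $n$. Let $S$ be the first $s$ sites of $\mathcal C$, and take $\mu=B\mathbf 1_S$. By monotonicity of $\Phi$, we may bound the second moment with $\mathcal C$ in place of $S$.

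Let $\Psi_j$ be the maximum, over possible squares of side $r_j$, of $\mathbb Ee^{\Phi(B\mathbf 1_{\mathcal C},B\mathbf 1_{\mathcal C'})}$ for two independent constructions in that square. If $B\le1$, then $\log\Psi_0\le CB^2r_0^{15/4}\le C$. If $B>1$, then $r_0=1$ and $\Psi_0=1+t^2\le2$.

For $j\ge1$, split $\Phi$ over pairs of children by subadditivity. Children with labels $a\ne a'$ have numbers differing by at least $10q|a-a'|$. Children with the same label coincide with probability $1/q$, and otherwise their numbers differ by $10|b_a-b_a'|$. The same-label terms are independent over $a$. Lemma 4 therefore gives
$$\Psi_j\le\exp\Big(C\sum_{a\ne a'}(q|a-a'|)^{-1/4}\Big)\Big(1+Cq^{-1/4}+\frac{\Psi_{j-1}}q\Big)^k\le\exp\Big(C_*+\frac kq\Psi_{j-1}\Big).$$
Here $C_*$ does not depend on $k$, because $q^{-1/4}k^{7/4}$ is bounded.

Let $\Psi_*$ be a constant exceeding both $e^{C_*+1}$ and our bound on $\Psi_0$. Fix $k$ so large that $k\Psi_*/q\le1$. Induction gives $\Psi_j\le\Psi_*$ for all $j$, as required. ∎

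## Appendix: Proof of Auxiliary Results

Lemmas 1 and 3 use the reflected currents of Aizenman et al. (2019) and Duminil-Copin and Panis (2025).

On a finite box $\mathcal B$, a current assigns an integer $\mathbf n_e\ge0$ to each edge and has weight $\prod_e\beta^{\mathbf n_e}/\mathbf n_e!$. Let $Z^{xy}[\mathcal E]$ be the total weight of currents in $\mathcal E$ whose set of odd-degree vertices is $\{x\}\triangle\{y\}$. Let $Z^\emptyset$ be the total weight of currents with no such vertex, and write $\mathbf P,\mathbf E$ for their normalized law and its expectation. The free two-point function of $\mathcal B$ is $\Sigma^{\mathcal B}_{xy}=Z^{xy}/Z^\emptyset$.

Suppose $\mathcal B$ is symmetric under the reflection $\theta$ in a coordinate hyperplane $H$ through lattice sites. Fold the current onto one side of $H$. Let $\mathcal S$ be the set of sites strictly on that side which the folded current does not connect to $H$. For $x,y$ strictly on that side, the switching principle (Duminil-Copin and Panis, 2025, Lemma 2.3) gives
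$$Z^{xy}[y\notin\mathcal S]=Z^{x,\theta y}.\tag9$$
Given $\mathcal S$, no current crosses its boundary, and the current inside it is constrained only by its sources. Hence $Z^{xy}[y\in\mathcal S]=Z^\emptyset\,\mathbf E\Sigma^{\mathcal S}_{xy}$, where $\Sigma^{\mathcal S}_{xy}=0$ unless $x,y\in\mathcal S$. It follows that
$$\mathbf E\Sigma^{\mathcal S}_{xy}=\Sigma^{\mathcal B}_{xy}-\Sigma^{\mathcal B}_{x,\theta y},\qquad\mathbf P(y\notin\mathcal S)=\Sigma^{\mathcal B}_{y,\theta y}.\tag{10}$$

**Proof of Lemma 1.** Take $\mathcal B\supset\Lambda$. Let $\mathcal S'$ be the set of sites of $\Lambda$ not connected to $\Lambda^c$ by the unfolded current. The same conditioning gives
$$Z^{xy}[y\in\mathcal S']/Z^\emptyset=\mathbf E\Sigma_{xy}^{\mathcal S'}\le\Sigma_{xy}.$$

If $y\notin\mathcal S'$, a path of the current in $\Lambda$ leads from $y$ to one of the $2d$ hyperplanes $H_f$ of the form $\{x_k=0\}$ or $\{x_k=L+1\}$. Each of these events depends on finitely many edges. Its weight divided by $Z^\emptyset$ converges as $\mathcal B\uparrow\mathbb Z^d$, independently of the chosen boxes (Aizenman, Duminil-Copin and Sidoravicius, 2015). Taking boxes symmetric about $H_f$ and using (9), we bound the limit by $G(x-\theta_fy)$. Therefore
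$$\Sigma_{xy}\ge G(x-y)-\sum_fG(x-\theta_fy).$$

For $x,y\in D$, the subtracted sum is at most $Cg(K_0\rho)\le CK_0^{-a}g(\rho)$, by (4). By symmetry and the doubling property of $\chi$, we also have $\sum_{x\in D}G(x-y)\ge c\chi(\rho)$. Sum over $x\in D$ and take $K_0$ large. ∎

**Proof of Lemma 2.** Apply Theorem 6 with $a=\mathbf 1_D$. Lemma 1 gives $b_1\ge cv(D)\chi(\rho)$. It remains to show that $b_3\le Cv(D)\chi(\rho)$. Every ball of radius $r$ has $v$-mass at most
$$v^*(r)=CA\rho^{-\varepsilon}\psi(r\wedge\rho).$$

*Case (i).* Label each triple $i,j,k$ so that $|j-k|$ is its diameter, and use the first bound in (3). If $r/2\le|j-k|<r$, or if $j=k$ and $r=1$, then $j,k$ are within distance $r$ of $i$ and $G(j-k)\le Cg(r)$. Hence
$$b_3\le Cv(D)\chi(\rho)\sum_{r\le\rho}v^*(r)^2g(r)\le Cv(D)\chi(\rho)\sum_{r\le\rho}(r/\rho)^{2\varepsilon}\le Cv(D)\chi(\rho).$$

*Case (ii).* Put $\varphi=G*v$. By (4), $\sup_u\sum_{x\in D}G(x-u)\le C\chi(\rho)$. So the second bound in (3) gives $b_3\le C\chi(\rho)\|\varphi\|_3^3$.

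We have $G\le C\sum_rg(r)\mathbf 1\{|\cdot|<r\}$. Minkowski's inequality and $\|f\|_3^3\le\|f\|_1\|f\|_\infty^2$ yield
$$\|\varphi\|_3\le C\sum_r\big(v(D)\,r^dg(r)^3v^*(r)^2\big)^{1/3}.$$
For $d\ge4$, (4) bounds $r^dg(r)^3\psi(r\wedge\rho)^2$ by $Cr^{4-d+2\varepsilon}$ when $r\le\rho$, and by $C\rho^{4-d+2\varepsilon}(\rho/r)^2$ when $r>\rho$. Consequently
$$\|\varphi\|_3^3\le CA^2v(D)\times\begin{cases}\rho^{-2\varepsilon},&d\ge5,\\1,&d=4.\end{cases}\tag{11}$$
This proves (ii), and also (iii) for $d\ge5$.

*Case (iii) with $d=4$.* Aizenman and Duminil-Copin (2021, Theorem 1.3) improve the second bound in (3) on $\mathbb Z^4$. For points at mutual distances greater than $\ell$, they gain the factor
$$\eta_\ell=C\Big(\sum_{|x|\le\ell}G(x)^2\Big)^{-c}.$$
The sum diverges as $\ell\to\infty$ (Duminil-Copin and Panis, 2025), so $\eta_\ell\to0$. The bound transfers to $\Lambda$ because $|U|$ is nondecreasing in the couplings (Camia, Jiang and Newman, 2023, Theorem 1, with the proof given in their 2026 erratum). Choose $\ell$ with $\eta_\ell A^2\le1$. By (11), these quadruples contribute at most $Cv(D)\chi(\rho)$ to $b_3$.

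For the other quadruples, use the first bound in (3) with a pairing that separates two points at distance at most $\ell$. We have
$$\|v\|_\infty\le\|\varphi\|_\infty\le C\sum_rg(r)v^*(r)\le CA\rho^{-\varepsilon}.$$
Their contribution is therefore at most
$$C\ell^4v(D)\big(\chi(\rho)\|v\|_\infty\|\varphi\|_\infty+\|\varphi\|_\infty^2\big)\le C\ell^4A^2\rho^{-2\varepsilon}v(D)\chi(\rho).$$
Taking $\rho$ large finishes the proof. ∎

**Proof of Lemma 3.** Work first at $\beta<\beta_c$. Let $\Sigma^m$ be the free two-point function of the half-space $\{x_1\ge m\}$, where $m\ge1$ will be chosen. For $x_1=k\ge m$ and $k'\ge m$, set
$$\Gamma(k,k')=\sum_{y:y_1=k'}\Sigma^m_{xy},\qquad f(\beta)=\sup_{k,k'\ge m}\frac{\beta\,\Gamma(k,k')}{\sqrt{kk'}}.$$
Since $U\le0$, the derivative $\partial_\beta\Gamma$ is at most $2d$ times the square of the full-space susceptibility. Hence $f$ is finite and continuous on $[0,\beta_c)$, with $f(0)=0$.

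Take $H=\{x_1=0\}$ in (10). In the half-space $\{x_1\ge m\}$, intersected with $\mathcal B$, lower to zero the couplings of all edges having an endpoint outside $\mathcal S$. Integrating the derivative, and using $U\le0$ and the Griffiths inequalities, gives
$$\Sigma^m_{xy}\le\mathbf 1\{x=y\}+\Sigma^{\mathcal S}_{xy}+\beta\sum_{u\sim v}\mathbf 1\{u\notin\mathcal S\text{ or }v\notin\mathcal S\}\,\Sigma^m_{xu}\Sigma^m_{vy}.\tag{12}$$
The sum is over ordered neighbouring pairs in the half-space, and all terms are for now in finite volume.

Take expectations, let $\mathcal B\uparrow\mathbb Z^d$, and sum over $y$ with $y_1=k'$. By (10) and (4), the indicator inside the sum has expectation at most $Cu_1^{2-d}$. By (10), the term $\Sigma^{\mathcal S}_{xy}$ contributes
$$\frac1{2\pi}\int_{-\pi}^{\pi}2\sin(kp)\sin(k'p)\,\widehat G_\beta(pe_1)\,dp\le\frac{\sqrt{kk'}}\beta,$$
where $G_\beta$ is the full-space two-point function at $\beta$. Here we used Cauchy–Schwarz and the infrared bound $0\le\widehat G_\beta(pe_1)\le[2\beta(1-\cos p)]^{-1}$ of Fröhlich, Simon and Spencer (1976).

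Thus (12) yields
$$f\le1+\beta_c+Cf^2\sum_{j\ge m}j^{3-d}\le1+\beta_c+C'm^{4-d}f^2.$$
Since $d\ge5$, we can fix $m$ with $4(1+\beta_c)C'm^{4-d}<1$. Then $f$ never takes the value $2(1+\beta_c)$, and by continuity it stays below that value. Letting $\beta\uparrow\beta_c$ gives $\Gamma(k,k')\le C\sqrt{kk'}$ at criticality.

Each of the $2d$ boundary slabs of depth $\ell$ can be moved into $\{m\le x_1\le m+\ell\}$, with $\Lambda$ contained in the half-space. Its magnetization has variance at most
$$L^{d-1}\sum_{k,k'=m}^{m+\ell}\Gamma(k,k')\le CL^{d-1}\ell^3.$$
Since $\Sigma\ge0$ and these slabs cover $V$, the lemma follows. ∎

**Proof of Lemma 4.** We use two properties of the critical planar random-cluster model with cluster weight two. Both hold uniformly in the boundary conditions. An annulus of fixed aspect ratio contains a surrounding open circuit with probability at least $c$. An annulus with radii $r<R$ is crossed by an open path with probability at most $C(r/R)^{1/8}$. These follow from the crossing and one-arm estimates of Duminil-Copin, Hongler and Nolin (2011), together with quasi-multiplicativity (Chelkak, Duminil-Copin and Hongler, 2016).

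Let $\mathcal A$ and $\mathcal A'$ be the events that all spins in $D$ and in $D'$, respectively, equal $+1$. Sending both fields to infinity on their squares and using monotonicity of $\Phi$ gives
$$e^{\Phi(\mu,\mu')}\le\mathbb P_0(\mathcal A'\mid\mathcal A)/\mathbb P_0(\mathcal A').$$

Let $D''$ be the square of side $3r$ concentric with $D'$. Let $\mathbb P^+$ be the model in $D''$ with its boundary spins fixed to $+1$. Under $\mathbb P_0$, a circuit of plus spins in $D''\setminus D'$ surrounds $D'$ with probability at least $c/2$. Conditioning on the outermost such circuit shows that $\mathbb P^+(\mathcal A')\le C\,\mathbb P_0(\mathcal A')$.

Represent $\mathbb P_0(\cdot\mid\mathcal A)$ by the Edwards–Sokal coupling with $D$ wired and coloured plus. Let $\mathcal E$ be the event that an open path joins $D$ to $D''$. It requires crossings of two disjoint annuli of aspect ratio of order $u$, so its probability is at most $Cu^{-1/4}$.

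Given $\mathcal E$, the probability of $\mathcal A'$ is at most $\mathbb P^+(\mathcal A')$, since $\mathcal E$ does not depend on edges inside $D''$. Off $\mathcal E$, condition on the cluster of $D$. The remaining spins form a free Ising model on a subgraph containing $D'$. The indicator of $\mathcal A'$ is a polynomial in the spins with nonnegative coefficients. By the Griffiths inequalities, its conditional expectation is therefore at most $\mathbb P_0(\mathcal A')$. Combining the two cases gives
$$\mathbb P_0(\mathcal A'\mid\mathcal A)\le(1+Cu^{-1/4})\,\mathbb P_0(\mathcal A').\qquad∎$$
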